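\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PT}{\mathsf{PT}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\Unf}{\mathsf{Unf}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Cert}{\mathsf{Cert}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\mathbf{#1}}

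\begin{document}
\title{Comprehension, Unfolding, and\\ the Monadic Theory of the Infinite Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that induction and full comprehension do not axiomatise the monadic
second-order theory of the infinite binary tree, in contrast with Siefkes'
theorem for infinite words, and that no finite set of true sentences closes the
gap. In particular, the determinacy scheme in the axiomatisation of Das and Riba
is independent of their other axioms. The obstacle is that comprehension must
supply the witness of a set quantifier all at once. We add a scheme that keeps the quantifier
open while its witness is produced piece by piece. The resulting system mentions
neither games nor automata, and we prove it complete.
\end{abstract}

\section{Introduction}

\emph{Monadic second-order logic} (MSO) adds quantifiers over sets to
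first-order logic. Its theories of the natural numbers and of the infinite
binary tree are decidable, by the theorems of B\"uchi \cite{Buchi} and Rabin
\cite{Rabin69}, and the latter underlies decision procedures for many logics of
programs. Decidability does not reveal which principles a theory rests on. For
the natural numbers these were identified by Siefkes \cite{Siefkes}: Peano's
axioms for the successor, induction and comprehension prove every true sentence.

For the tree, Das and Riba \cite{DR15} announced that the corresponding
Peano-style system, which we call $\PT$, is complete too. Their later journal
paper \cite{DR20} establishes completeness only after adding a scheme asserting
the positional determinacy of parity games. To our knowledge it has remained open
whether this scheme is redundant, that is, whether Siefkes' theorem holds for
the tree.

We begin by showing that it does not (Thm.~\ref{thm:incomplete}). The system
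$\PT$ cannot prove that, given a set meeting each of the subtrees at
$1,01,001,\dots$, one may select an element of it in each. The reason is that
comprehension instantiates a set quantifier by a definition, and here no
definition is available.

Das and Girlando \cite{DG} met a similar difficulty in Transitive Closure Logic.
They used a family of adversarial structures to show that a cut-free cyclic
sequent system fails because it has to instantiate an existential quantifier too
early. Their remedy is to leave the quantifier in place, as the annotation of a
conjunctive \emph{cedent}, and to unfold formulas underneath it. Correctness is
then a property of all the traces inside a sequence of cedents. Our remedy
resembles theirs, with set quantifiers in place of individual quantifiers.
It is a scheme $\Unf$ of dependent choice, saying that a witness which can
always be continued by one more piece exists on the whole tree.

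Our first main result is the Completeness Theorem (Thm.~\ref{thm:complete}):
$\PT+\Unf$ proves exactly the true sentences. The second shows that a scheme is
unavoidable (Thm.~\ref{thm:nonfinite}): for every $k$, the system $\PT$ stays
incomplete when all true sentences of quantifier rank at most $k$ are added. This
is the harder result, since the countermodel must contain many undefinable sets
while still omitting one. The omitted set repeatedly witnesses an existential
quantifier shared by two conjuncts.

Several tools come from earlier work. Thm.~\ref{thm:incomplete} rests on the
theorem of Gurevich and Shelah \cite{GS} that the tree has no definable choice
function. The trees used for Thm.~\ref{thm:nonfinite}, with a counter that is
reset on every mistake, elaborate those in Carayol and L\"oding's proof of that
theorem \cite{CL}. We combine them with the rectangle argument of communication
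complexity \cite{KN}. The passage from determinacy to completeness follows
Gurevich and Harrington \cite{GH}, as formalised by Das and Riba \cite{DR20}.

\section{Preliminaries}

We write $T=\{0,1\}^*$ for the binary tree, $\eps$ for its root and $\le$ for the
prefix order. A \emph{labelled tree} is $T$ with a finite list of subsets or,
equivalently, with a labelling by a finite alphabet.

\subsection{Monadic second-order logic}

Formulas have individual variables $x,y,\dots$ and set variables $X,Y,\dots$.
The vocabulary consists of $=$, $\in$, $\le$, a root predicate and two successor
relations. We use the terms $\eps$, $x0$, $x1$ as abbreviations. In the
\emph{standard model} the variables range over $T$ and all its subsets. The words
`true' and `definable' refer to this model unless another is specified.

The \emph{rank} of a formula is its quantifier depth, counting both sorts. The
\emph{$r$-type} of a labelled tree, possibly with marked nodes, is the set of
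formulas of rank at most $r$ that it satisfies. For fixed free variables there
are finitely many such formulas up to equivalence. Hence there are finitely many
$r$-types, and any union of them is defined by a formula of rank at most $r$.

\begin{fact}[Composition, cf.~\cite{Shelah,Thomas}]\label{fact:comp}
Fix $r$ and an alphabet.
\begin{enumerate}
\item Replacing the subtrees at the nodes of an antichain by subtrees of the same
$r$-types preserves the $r$-type of a labelled tree, also in the presence of
marked nodes.
\item Let $\phi(y)$ have rank at most $r$ and let $x$ be a node of length $n$.
Within the subtree at $x$, the set defined by $\phi$ is defined by a formula of
rank at most $r$ evaluated in that subtree. This formula depends only on $\phi$,
on $x$, on the labels of the nodes of length less than $n$, and on the $r$-types
of the subtrees at the nodes of length $n$. The same data determine which nodes
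of length less than $n$ satisfy $\phi$.
\end{enumerate}
\end{fact}

Item 1 is proved by playing Ehrenfeucht--Fra\"iss\'e games in the subtrees
separately, and item 2 follows from it.

An \emph{automaton} is a nondeterministic parity tree automaton with one initial
state. A run is \emph{accepting} if, on every branch, the greatest priority
occurring cofinally is even.

\begin{fact}[Automata and games, see \cite{Thomas}]\label{fact:aut}
In the standard setting:
\begin{enumerate}
\item Automata accept exactly the definable classes of labelled trees
\cite{Rabin69}.
\item If an automaton accepts the tree over a one-letter alphabet, then it has an
accepting run generated by a deterministic finite-state machine \cite{Rabin72}.
\item Every MSO-definable set of $\omega$-words is accepted by a deterministic
parity word automaton \cite{Buchi,McNaughton}.
\item A player who wins a finite parity game from a given position has a
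positional winning strategy from it \cite{EJ}.
\end{enumerate}
\end{fact}

\subsection{The Peano-style system}

\begin{definition}[System $\PT$]
The theory $\PT$, over two-sorted first-order logic, has the following axioms.
\begin{itemize}
\item \emph{Tree axioms.} There is exactly one root. The two successor relations
are injective total functions, whose ranges are disjoint and omit $\eps$.
Furthermore $x\le\eps\leftrightarrow x=\eps$ and
$x\le ya\leftrightarrow(x=ya\vee x\le y)$, for $a\in\{0,1\}$.
\item \emph{Induction.} A set containing $\eps$ and closed under both successors
contains every node.
\item \emph{Comprehension.} $\exists X\forall x\,(x\in X\leftrightarrow\phi)$, for
every formula $\phi$ in which $X$ is not free. Parameters and set quantifiers
are allowed in $\phi$.
\end{itemize}
\end{definition}

A \emph{model} consists of a possibly nonstandard tree and a family of its
subsets, over which the set variables range. By the completeness theorem of
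first-order logic, a theory proves a sentence just if all its models satisfy it.
When we work in a model, all sets belong to its family, and a function from nodes
to a fixed finite set is coded by a list of sets. A \emph{branch} is a nonempty
prefix-closed chain containing a successor of each of its elements.

\begin{lemma}[Recursion and branches]\label{lem:basic}
In every model of $\PT$:
\begin{enumerate}
\item $\le$ is a partial order, the prefixes of a node form a chain, and every
node but $\eps$ is a successor. Also $x\le y$ iff every set containing $x$ and
closed under successors contains $y$.
\item Let $S$ be finite, $s\in S$, and let $g$ be an $S$-valued function defined
by a formula with parameters. There is a unique $f$ with $f(\eps)=s$ and
$f(xa)=g(x,f(x),a)$ for all $x,a$.
\item Every MSO sentence true in $(\mathbb N,\le)$ holds in every branch.
\end{enumerate}
\end{lemma}
\begin{proof}
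Item 1 consists of routine inductions. For item 2, induction on $x$ gives a
unique solution on the prefixes of $x$, and comprehension assembles these
solutions. For item 3, a branch $B$ satisfies Peano's successor axioms, with the
associated order, and it satisfies comprehension by relativisation. Induction for
$X\subseteq B$ follows from induction for the union of $X$ and the complement of
$B$. By Siefkes' theorem \cite{Siefkes,Riba}, these axioms entail every MSO
sentence true in $(\mathbb N,\le)$.
\end{proof}

\subsection{Differences to \cite{DR15,DR20}}

Das and Riba allow any finite branching degree, and in \cite{DR20} they work in a
conservative extension with finite-valued functions. We keep to the binary tree
and plain MSO. Our countermodels have $T$ as their set of nodes, so our negative
results do not depend on the choice of first-order tree axioms. Our completeness
proof is given in full and does not rely on their coding of games.

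\section{Interlude: comprehension does not provide choices}\label{sec:interlude}

The $n$th \emph{slice} of $Y\subseteq T$ is $Y[n]=\{y: 0^n1y\in Y\}$. For a
formula $\psi(X,Y)$, consider the sentence
\[
\Sel_\psi\ :=\ \forall X\,\big(\forall n\,\exists Y\,\psi(X[n],Y)\ \to\
\exists Y\,\forall n\,\psi(X[n],Y[n])\big).
\]
Formally, $\forall n$ ranges over the first-order definable set of nodes $0^n1$,
and $\psi$ is relativised to the subtree at that node. Each $\Sel_\psi$ is true,
by countable choice.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Let $\psi(X,Y)$ say that $Y$ is a one-element subset of $X$. Then
$\PT\nvdash\Sel_\psi$.
\end{theorem}

\subsection{Models of bounded complexity}

We admit a set when almost all of its slices are obtained in a bounded number of
stages.

\begin{definition}[Towers]
A \emph{tower} of height $n$ is a chain $\G^0\subseteq\dots\subseteq\G^n$ of
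finite families of subsets of $T$ such that, for $j<n$, the family $\G^{j+1}$
contains every set definable by a formula of rank at most $j$ with parameters
from $\G^j$. Given a tower $(\G^j_n)_{j\le n}$ for each $n$, put
\[
\F=\{Y\subseteq T:\ \text{for some $j$, we have $Y[n]\in\G_n^j$ for all $n\ge j$}\}.
\]
Such a $j$ is a \emph{bound} for $Y$. Every larger number is then a bound too.
\end{definition}

\begin{lemma}\label{lem:model}
The family $\F$ is closed under arbitrary changes to a single slice, and
$(T,\F)\models\PT$.
\end{lemma}
\begin{proof}
A change to slice $n$ is absorbed by raising the bound above $n$. The tree axioms
and induction hold because the tree is standard.

For comprehension, let $Y$ be defined in $(T,\F)$ by $\phi(x,\vec Z,\vec z)$, with
$\vec Z$ in $\F$. Take a common bound $j$ for $\vec Z$, at least the rank of
$\phi$, such that no node of $\vec z$ extends $0^n1$ for $n>j$. Fix $n>j$ and
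suppose that $(T,\vec Z[n],y)$ and $(T,\vec Z[n],y')$ have the same $j$-type in
the standard sense. Then Duplicator wins the $j$-round game between
$(T,\F,\vec Z,\vec z,0^n1y)$ and $(T,\F,\vec Z,\vec z,0^n1y')$. She uses her
winning strategy in the subtree at $0^n1$ and copies Spoiler elsewhere. Each set
she plays differs from Spoiler's in one slice only, so belongs to $\F$.

Thus membership of $y$ in $Y[n]$ depends only on the $j$-type of
$(T,\vec Z[n],y)$. It follows that $Y[n]\in\G_n^{j+1}$ for all $n>j$, and so
$Y\in\F$.
\end{proof}

Say that a tower of height $n$ \emph{omits} $\psi$ if $\G^0=\{X\}$, where
$\psi(X,Y)$ is true for some $Y\subseteq T$ but for no $Y\in\G^n$.

\begin{lemma}\label{lem:omit}
If each of the towers defining $\F$ omits $\psi$, then
$(T,\F)\not\models\Sel_\psi$.
\end{lemma}
\begin{proof}
Write $\G_n^0=\{X_n\}$ and let $X=\bigcup_n 0^n1X_n$, which lies in $\F$. Every
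subset of the subtree at $0^n1$ is in $\F$, so formulas relativised to it have
their standard meaning. Hence the antecedent of $\Sel_\psi$ holds for $X$. If
$Y\in\F$ has bound $n$ then $Y[n]\in\G_n^n$, so $\psi(X[n],Y[n])$ fails.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Thm.~\ref{thm:incomplete}]
Fix $n$ and consider the least tower of height $n$ over $\{X\}$. Its members are
defined from $X$ by a finite list of formulas that does not depend on $X$. Suppose
that, for every nonempty $X$, one of them defines a one-element subset of $X$.
Taking the first that does, we obtain a single formula defining an element of
each nonempty $X$. Gurevich and Shelah \cite{GS} proved that there is no such
formula. So for each $n$ some tower of height $n$ omits $\psi$, and
Lemmas~\ref{lem:model} and~\ref{lem:omit} apply.
\end{proof}

\section{Unfolding underneath set quantifiers}\label{sec:system}

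In the models above, each slice of the missing set exists separately. We need a
way to commit to these parts in turn without ever defining the whole. Following
\cite{DG}, we write $\{\Gamma\}^{\vec Y}$ for $\exists\vec Y\bigwedge\Gamma$ and
call it an \emph{annotated cedent}. Here the annotation may contain set
variables.

\subsection{The unfolding scheme}

A \emph{piece at $x$} is a set $H$ with least element $x$ such that
$x\le z\le y\in H$ implies $z\in H$. For a set $R$ containing $\eps$ and $x\in R$,
let
\[
R_x=\{y\ge x:\ \text{there is no $z\in R$ with $x<z\le y$}\}.
\]
By induction each node has a greatest prefix in $R$. So, provably in $\PT$, the
sets $R_x$ are pieces that partition the tree.

\begin{definition}[System $\UT$]
The theory $\UT$ extends $\PT$ by the scheme $\Unf$,
\begin{multline*}
\forall x\,\big\{H\text{ is a piece at }x,\ \ \vec Y\subseteq H,\ \
\phi(x,H,\vec Y)\big\}^{H,\vec Y}\\
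\to\ \big\{\eps\in R,\ \ \forall x\in R\ \phi(x,R_x,\vec Y\cap R_x)\big\}^{R,\vec Y},
\end{multline*}
where $\phi$ is any formula, possibly with parameters, in which $R$ is not free.
Inclusion and intersection are taken componentwise.
\end{definition}

\begin{remark}[Cyclic reading]
Let $C(x)$ be the cedent in the conclusion, relativised to the subtree at $x$.
Underneath its quantifiers, $C(x)$ unfolds to one instance of $\phi$, on a piece
$H$ at $x$, and a copy of $C(y)$ for each minimal $y\ge x$ outside $H$. The
hypothesis supplies the former, and the scheme closes the cycle on the latter.
At no point is $\vec Y$ instantiated by a definition.
\end{remark}

\begin{proposition}[Soundness]\label{prop:sound}
Every theorem of $\UT$ is true.
\end{proposition}
\begin{proof}
Only $\Unf$ needs an argument. Choose witnesses $H_x,\vec Y_x$ for each $x\in T$.
Let $R$ be the least set that contains $\eps$ and, along with $x$, all minimal
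$y\ge x$ outside $H_x$. Then $R_x=H_x$ for $x\in R$, and we may take
$\vec Y=\bigcup_{x\in R}\vec Y_x$.
\end{proof}

\subsection{An example}

\begin{example}[Selection]
$\UT$ proves every $\Sel_\psi$. Let $\phi(x,H,Y)$ say that, if $x$ has the form
$0^n1$, then $H$ is the whole subtree at $x$ and $\psi(X[n],Y[n])$ holds, and that
$H=\{x\}$ otherwise. The antecedent of $\Sel_\psi$ gives that of $\Unf$. By
induction the resulting $R$ contains every $0^n$ and every $0^n1$, so the
resulting $Y$ is as required.
\end{example}

\section{Completeness of $\UT$}\label{sec:complete}

We now prove our first main result.

\begin{theorem}[Completeness]\label{thm:complete}
A sentence is true if and only if it is provable in $\UT$.
\end{theorem}

Until Sec.~\ref{ssec:complete-end} we work in an arbitrary model of $\UT$.
Inductions on finite sets of labels and on priorities take place in the
metatheory.

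\subsection{Some conventions on games and traces}

\begin{definition}[Games]
A \emph{game} has \emph{positions} $(x,v)$, where $x$ is a node and $v$ belongs to
a fixed finite set $V$. It assigns to each position a priority, at most some
fixed $n$, and an upward closed family $\Hs_0(x,v)$ of subsets of
$\{0,1\}\times V$. We let $\Hs_1(x,v)$ consist of the sets meeting every member of
$\Hs_0(x,v)$. The \emph{targets} of $S\subseteq\{0,1\}\times V$ at $(x,v)$ are the
positions $(xa,v')$ with $(a,v')\in S$.
\end{definition}

Like a hypersequent, $\Hs_i(x,v)$ is a disjunction of conjunctions: player $i$
selects a member and must then win from all its targets. Note that
\begin{equation}\label{eq:dual}
S\notin\Hs_i(x,v)\quad\text{iff}\quad\text{the complement of $S$ is in }\Hs_{1-i}(x,v).
\end{equation}
A position is \emph{terminal for $i$} if $\Hs_{1-i}(x,v)$ is empty.

\begin{definition}[Strategies and traces]
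A \emph{strategy} for player $i$ is a partial function $\sigma$ on positions such
that $\sigma(x,v)\in\Hs_i(x,v)$, and all its targets lie in $\dom\,\sigma$,
whenever $(x,v)\in\dom\,\sigma$. A \emph{trace} of $\sigma$ selects a position of
$\dom\,\sigma$ at each node in a final segment of a branch, the position at $xa$
being a target of the set that $\sigma$ assigns to the position at $x$. The trace
is \emph{won} by player $i$ if the greatest priority occurring cofinally on it has
parity $i$. The strategy is \emph{winning} if player $i$ wins all its traces.
\end{definition}

Along a branch, the sets $\{v:(x,v)\in\dom\,\sigma\}$ play the part of a
hypertrace in \cite{DG}, all of whose traces must be good. The winner of a trace
is determined by any of its final segments. If a strategy extends $\sigma$ then,
by induction, any of its traces that enters $\dom\,\sigma$ is a trace of $\sigma$
from there on.

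\subsection{Constructing a uniform strategy}

The next lemma is our only use of $\Unf$. Strategies from different positions
overlap, so they cannot be merged in one application. Instead, each application
gains one more position at every node.

\begin{lemma}[Uniform strategy]\label{lem:union}
Let $W$ be the set of positions lying in the domain of some winning strategy for
player $i$. Then player $i$ has a winning strategy with domain $W$.
\end{lemma}
\begin{proof}
The set $W$ exists by comprehension. For a set $C$ of positions write
$C_x=\{v:(x,v)\in C\}$. For $k=0,\dots,|V|$ we construct a winning strategy whose
domain $U$ satisfies $|U_x|\ge\min(k,|W_x|)$ for all $x$. Since necessarily
$U\subseteq W$, the case $k=|V|$ proves the lemma. For $k=0$ take the empty
strategy.

Let $\tau$, with domain $U$, be given for $k$. Let $\phi(x,H,\vec Y)$ say that
$\vec Y$ codes a function $\sigma$ on a set $C\subseteq(H\times V)\setminus U$
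such that:
\begin{enumerate}
\item for $c\in C$ we have $\sigma(c)\in\Hs_i(c)$, with all targets in $C\cup U$;
\item player $i$ wins every trace that follows $\sigma$ and stays in $C$;
\item for each $y\in H$, either $C_y\neq\varnothing$ or $U_y=W_y$.
\end{enumerate}
We check the hypothesis of $\Unf$ at $x$. If $U_x=W_x$, take $H=\{x\}$ and
$C=\varnothing$. Otherwise pick $(x,v)\in W\setminus U$ and a winning strategy
$\sigma$ defined there. Let $C$ be the least set that contains $(x,v)$ and, along
with $c$, all targets of $\sigma(c)$ outside $U$. Put
$H=\{y:C_y\ne\varnothing\}$. By minimality, every member of $C$ lies at a node
extending $x$, and every member other than $(x,v)$ is a target of one at the
parent node. By induction, $H$ is therefore a piece at $x$. The restriction of
$\sigma$ to $C$ satisfies conditions 1--3.

Now $\Unf$ gives a partition into pieces and a single function $\sigma$ whose
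restriction to each piece satisfies 1--3. By condition 1, $\tau\cup\sigma$ is a
strategy, and each of its traces either enters $U$ or stays in the part of
$\dom\,\sigma$ over one piece. Player $i$ wins it by the choice of $\tau$ in the
first case, and by condition 2 in the second. By condition 3 the domain has grown
at each node $y$ with $U_y\ne W_y$.
\end{proof}

Determinacy now follows by the usual induction on priorities, cf.~\cite{Zielonka}.

\begin{proposition}[Determinacy]\label{prop:det}
In every game the two players have winning strategies whose domains together
contain all positions.
\end{proposition}
\begin{proof}
We use induction on the bound $n$ on priorities. Let $i$ be the parity of $n$ and
$j=1-i$. Let $W$ and the strategy $\tau$ be given by Lem.~\ref{lem:union} for
player $j$. For a position $c\notin W$, no member of $\Hs_j(c)$ has all its
targets in $W$, since otherwise $\tau$ would extend to a winning strategy defined
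at $c$. By \eqref{eq:dual}, the set $S_c$ of all pairs leading from $c$ to
positions outside $W$ belongs to $\Hs_i(c)$. If $n=0$ then $c\mapsto S_c$ is a
winning strategy for $i$ on the complement of $W$, and we are done.

If $n>0$, modify the game as follows. Make the positions in $W$ terminal for $j$,
make the other positions of priority $n$ terminal for $i$, and give all of these
priority $0$. The inductive hypothesis provides strategies $\sigma'$ for $i$ and
$\tau'$ for $j$ in the modified game.

The positions in $\dom\,\tau'\setminus W$ are unmodified. Using $\tau'$ on them and
$\tau$ on $W$ gives a winning strategy in the original game, so
$\dom\,\tau'\subseteq W$. As $\sigma'$ is undefined at positions terminal for $j$,
its domain is exactly the complement of $W$. Redefine it to be $S_c$ at each
$c\notin W$ of original priority $n$. This is a strategy in the original game. Each
of its traces either has priority $n$ cofinally, or ends in a trace of $\sigma'$
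through unmodified positions. In both cases player $i$ wins.
\end{proof}

\subsection{Putting the pieces together}\label{ssec:complete-end}

\begin{lemma}[Complementation]\label{lem:compl}
For each automaton $\A$ there is an automaton which, in every model of $\UT$,
accepts exactly the labelled trees that $\A$ rejects.
\end{lemma}
\begin{proof}
Given a labelled tree, let $V$ be the set of states of $\A$, with their
priorities, and let $q_0$ be initial. Let $\Hs_0(x,q)$ be generated by the sets
$\{(0,q'),(1,q'')\}$ for the transitions from $q$ to $(q',q'')$ on the label of $x$.

A winning strategy for player $0$ defined at $(\eps,q_0)$ yields an accepting run
by recursion, always taking the first transition it allows. A winning strategy
for player $1$ defined there excludes an accepting run. Indeed it meets every
transition, so recursion gives a branch on which a given run is one of its traces.
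By Prop.~\ref{prop:det}, $\A$ rejects iff player $1$ has such a strategy.

A strategy is a labelling over a finite alphabet subject to local conditions. It
is winning iff the word of labels and directions along each branch satisfies a
fixed MSO formula. Take a deterministic parity word automaton for this formula.
By Lem.~\ref{lem:basic}, it is equivalent to the formula on every branch of every
model, and its runs on all branches form a single labelling of the tree. The
required automaton guesses a strategy for player $1$ defined at $(\eps,q_0)$,
checks the local conditions, and runs the word automaton along all branches.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:complete}]
One direction is Prop.~\ref{prop:sound}. For the other, represent nodes by
singletons. By comprehension and Lem.~\ref{lem:basic}, every sentence is
equivalent in $\PT$ to one built from the atoms $X\subseteq Y$ and $Xa\subseteq Y$
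by $\vee$, $\neg$ and $\exists X$.

For each formula so built there is an automaton equivalent to it in all models of
$\UT$. The atoms are local conditions, checked with all priorities even. For
$\vee$ we take the usual union, in which a run stays in one component by
induction. For $\exists X$ we take the usual projection, where comprehension
recovers $X$ from a run by choosing the first suitable letter at each node.
Negation is Lem.~\ref{lem:compl}.

Let $\chi$ be a true sentence and $\A$ its automaton, over a one-letter alphabet.
The standard model satisfies $\UT$, so $\A$ has an accepting run there. By
Fact~\ref{fact:aut} it has one generated by a finite-state machine. In any model
of $\UT$, the same machine generates a run by recursion. That the machine meets
the parity condition on every sequence of directions is a true MSO sentence about
$(\mathbb N,\le)$. By Lem.~\ref{lem:basic} the run is therefore accepting, and
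$\chi$ holds in the model. Hence $\UT\vdash\chi$.
\end{proof}

\section{Incompleteness of all finite extensions of $\PT$}\label{sec:nonfinite}

One might hope to replace $\Unf$ by a single choice axiom, leaving the rest to
comprehension. Our second main result excludes this.

\begin{theorem}[No finite completion]\label{thm:nonfinite}
For every $k$, some sentence $\Sel_\psi$ is not provable from $\PT$ together with
all true sentences of rank at most $k$.
\end{theorem}

\subsection{Reducing to a bounded sequence of requests}

\begin{definition}[Programmes]
A \emph{programme} is a finite sequence of \emph{requests}, each of which extends
a list of subsets of $T$. The list initially consists of one set $X$.
\begin{itemize}
\item A \emph{definition request} is a formula $\phi(y)$ over the current list. It
appends the set defined by $\phi$.
\item A \emph{run request} is an automaton reading the current list. It appends
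some accepting run, coded by one set for each state. If there is none, it appends
that many empty sets.
\end{itemize}
An \emph{outcome} on $X$ is any final list that can be obtained in this way. A
formula $\psi(X,Y)$ \emph{resists} $K$ if, for every programme whose automata have
at most $K$ states, there are $X$ and an outcome on $X$ such that $\psi(X,Y)$ is
true for some $Y\subseteq T$ but for no member $Y$ of the outcome.
\end{definition}

\begin{lemma}\label{lem:reduce}
For every $k$ there is $K\ge1$ such that, if $\psi$ resists $K$, then some model of
$\PT$ satisfies all true sentences of rank at most $k$ but not $\Sel_\psi$.
\end{lemma}
\begin{proof}
For each $k$-type $\theta$ of a list $(\vec Z,Y)$ of at most $k$ sets, take an
automaton for $\theta$ and project away $Y$. From $\vec Z$ and an accepting run of
the projection we can define a $Y$ such that $(\vec Z,Y)$ has type $\theta$. Let
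$K$ bound the numbers of states of these finitely many automata.

For each $n$ consider the following programme, with stages $j=0,\dots,n-1$. Let
$\G^j$ be the list at the start of stage $j$. The stage appends all sets definable
from $\G^j$ with rank at most $j$. Then, for each $\theta$ and each tuple $\vec Z$
of entries of $\G^j$ of the appropriate length, it requests a run and defines the
corresponding $Y$. As $\psi$ resists $K$, some outcome gives a tower
$(\G_n^j)_{j\le n}$ that omits $\psi$. By Lemmas~\ref{lem:model}
and~\ref{lem:omit}, the resulting $(T,\F)$ satisfies $\PT$ and refutes $\Sel_\psi$.

We show by induction that each subformula of a sentence of rank at most $k$ has
the same value in $(T,\F)$ as in the standard model, for parameters in $(T,\F)$.
It suffices to find a witness in $\F$ when $\chi(\vec Z,Y,\vec z)$ is true for some
$Y$. Take a common bound $j$ for $\vec Z$ such that no node of $\vec z$ extends
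$0^n1$ for $n>j$. For each $n>j$, replace $Y[n]$ by a member of $\G_n^{j+1}$ having
the same $k$-type together with $\vec Z[n]$. The new set lies in $\F$, and it
still satisfies $\chi$ by Fact~\ref{fact:comp}.
\end{proof}

From now on we work in the standard model and fix $K\ge 1$. Choose $h$ with
$m:=2^h\ge2K^4$. Let $I=\{0,1\}^h$ be the set of \emph{indices}. A
\emph{direction} is a word $si$ with \emph{side} $s\in\{0,1\}$ and index $i\in I$,
and $D$ is the set of directions. The nodes in $D^*$ are \emph{junctions}. The
\emph{children} of a junction $x$ are the junctions $xd$ for $d\in D$, and its
\emph{cell} consists of the nodes $xy$ with $|y|\le h$.

\begin{definition}[Certificates]
$\Cert_m(X,Y)$ says that $Y$ is a finite set of junctions, that $\eps\in Y$, and
that every $x\in Y\setminus X$ satisfies the cedent
\[
\{\,x0i\in Y,\ \ x1i\in Y\,\}^{i},
\]
where $i$ ranges over $I$.
\end{definition}

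This is an MSO formula, since finiteness is definable by K\"onig's Lemma. Its two
conjuncts share the variable $i$, which is the situation in which the calculus of
\cite{DG} forbids splitting a cedent. An automaton with few states, on the other
hand, treats the two sides almost independently. We exploit this difference to
prove:

\begin{proposition}\label{prop:resist}
$\Cert_m$ resists $K$.
\end{proposition}

\subsection{An adversarial tree}

Fix a programme whose automata have at most $K$ states. We may assume that it has
$J\ge1$ requests. The construction has three parameters $\ell,E,M$, to be chosen
in Sec.~\ref{ssec:params}. Put $N=J\ell$.

Divide each path through $D^*$ into \emph{blocks} of $N$ steps, and into
\emph{epochs} of $2E$ blocks. The \emph{phase} of a junction is its number of steps
from the root modulo $N$, taken in $\{0,\dots,N-1\}$. Assuming $E\ge m^N$, fix a
\emph{password} $w\in I^{EN}$ having every word of $I^N$ among its $E$ blocks. A
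path \emph{errs} when, in the second half of an epoch, it takes an index other than
the corresponding letter of $w$.

\begin{definition}[Levels]
The root has \emph{level} $M$. The level changes only at a junction that ends one
epoch and begins the next. There it becomes $M$ if the path erred in that epoch,
and decreases by one otherwise. Let $X$ be the set of junctions at which the level
reaches $0$. No level is assigned beyond $X$.
\end{definition}

This $X$ has a certificate. For $M$ epochs, take both sides at every step, using a
fixed index in the first half of each epoch and $w$ in the second. We shall answer
the requests so that, on a large enough region, no set in the list betrays $w$.

\begin{definition}[Patterns]
A \emph{$j$-pattern} consists of a finite set $P$ of \emph{modes}, an initial mode
$p_0$, and a partial function $\delta:\{0,\dots,N-1\}\times P\times D\rightharpoonup P$.
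For all $t,p,i$ we require that $\delta(t,p,si)$ is defined for at least one side
$s$, and for both sides if $t\ge j\ell$.

Given also a threshold $0\le b<M$, we define the \emph{active} junctions. The root
is active, with mode $p_0$. A child $xd$ of an active junction with phase $t$ and
mode $p$ is active if $\delta(t,p,d)$ is defined and the level of $xd$ exceeds $b$.
Its mode is then $\delta(t,p,d)$.
\end{definition}

\begin{definition}[Uniformity]
A labelled tree is \emph{weakly $(j,c,b,r)$-uniform} if there are a $j$-pattern
with at most $c$ modes and total functions $\lab,\ty$ such that, for every
junction $x$ that is active for threshold $b$, with phase $t$ and mode $p$:
\begin{enumerate}
\item the labelling of the cell of $x$ is $\lab(t,p)$;
\item the subtree at each inactive child $xd$ has $r$-type $\ty(t,p,d)$.
\end{enumerate}
It is \emph{$(j,c,b,r)$-uniform} if condition 2 holds for the active children as well.
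\end{definition}

The \emph{configuration} of an active junction records its level, its place in its
epoch, whether the path has erred in that epoch, and its mode. Together with $d$,
the configuration of $x$ determines whether $xd$ is active and, if so, the
configuration of $xd$.

\begin{lemma}[Stabilisation]\label{lem:stable}
Let $\Theta$ be the set of $r$-types over a given alphabet and $n=|\Theta|^c$. If
$n!$ divides $E$ and $M>b+n$, then every weakly $(j,c,b,r)$-uniform tree over this
alphabet is $(j,cn,b+n,r)$-uniform.
\end{lemma}
\begin{proof}
For each configuration of level above $b$, whether or not it occurs, build a
labelled tree by starting in that configuration. Label the active cells according
to $\lab$, and attach trees of the types given by $\ty$ at the inactive children.
By Fact~\ref{fact:comp}, the subtree at an active junction of the given tree has
the same $r$-type as the tree built from its configuration. For $b<l\le M$, let
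$\theta_l\in\Theta^P$ list, for each mode, the type of the tree built from the
start of an epoch at level $l$.

Given $\theta\in\Theta^P$, attach a tree of type $\theta(p)$ wherever a block ends
in mode $p$. Using $\lab$, and using $\ty$ where $\delta$ is undefined, we can
compute types backwards to the start of the block. This defines
$e:\Theta^P\to\Theta^P$. Likewise let $F(\theta,\theta')$ be the result of computing
backwards through the second half of an epoch, with $\theta'$ at the ends of paths
that erred and $\theta$ at the others. Then
\[
F(\theta,\theta)=e^E(\theta),\qquad
\theta_l=e^E\big(F(\theta_{l-1},\theta_M)\big)\quad\text{for }b+1<l\le M.
\]
Since $|\Theta^P|\le n$ and $n!$ divides $E$, the map $e^E$ is idempotent. As
$\theta_M$ lies in its image, $e^E(\theta_M)=\theta_M$. Hence $\theta_M$ is a fixed
point of $f(\theta):=e^E(F(\theta,\theta_M))$. The orbit
$\theta_{b+1},\theta_{b+2},\dots$ of $f$ reaches this fixed point, and so does so
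within its first $n$ terms. Thus $\theta_l=\theta_M$ for $b+n\le l\le M$.

In an epoch of level above $b+n$, the types at the end are therefore given by
$\theta_M$, whether or not the path erred. The types after $a$ blocks of the epoch
are given by $e^{2E-a}(\theta_M)$, and those inside a block by computing backwards
from its end. Now $\theta_M$ lies on a cycle of $e$ whose length $\pi\le n$ divides
$E$. So these types depend only on the phase, the mode and the number of blocks
completed since the root modulo $\pi$. Adding this last counter to the modes gives
the result.
\end{proof}

\subsection{Answering the requests}

\begin{lemma}[Definition requests]\label{lem:def}
Let $\phi(y)$ have rank $\rho$, and let $c_\phi$ be the number of inequivalent
formulas of rank at most $\rho$ over the current list, with free variable $y$.
Appending the set defined by $\phi$ to a $(j,c,b,r+\rho)$-uniform tree gives a
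$(j+1,cc_\phi,b,r)$-uniform tree.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:comp}, within the subtree at a junction $x$ the new set is
defined by a formula $\phi_x$ of rank at most $\rho$, with $\phi_\eps=\phi$. If $x$
is active then, by uniformity, we may compute $\phi_{xd}$ from $\phi_x$, $d$, and
the phase and mode of $x$. The same data give the new labels of the cell of $x$.
The new $r$-type at $xd$ is determined by $\phi_{xd}$ and the old $(r+\rho)$-type
there. So it suffices to add $\phi_x$ to the mode, noting that a $j$-pattern is
also a $(j+1)$-pattern.
\end{proof}

An accepting run may have to follow the password, and so reveal it. We shall
confine such behaviour to inactive junctions. The price is to give up some sides
at the phases $j\ell\le t<(j+1)\ell$, which we call the \emph{window} of the request.

\begin{lemma}[Run requests]\label{lem:run}
For each $r$ and each automaton $\A$ with at most $K$ states there is $r'\ge r$,
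depending only on $r$ and $\A$, with the following property. If $j<J$ and
$2^\ell>c^2K^3$, then the request $\A$ on a $(j,c,b,r')$-uniform tree can be answered
so that the result is weakly $(j+1,cK,b,r)$-uniform.
\end{lemma}
\begin{proof}
Choose $r'$ so that the $r'$-type of a tree determines, for each state $q$, which
$r$-types can be obtained by appending an accepting run from $q$. In particular it
determines whether such a run exists. If $\A$ rejects the given tree, the new sets
are empty and there is nothing to prove. So suppose that it accepts, from its
initial state $q_0$.

A \emph{move} at $(t,p,q)$ assigns states to the nodes of a cell and to the
children of its junction. It starts with $q$, obeys the transitions of $\A$ on the
labels $\lab(t,p)$, and gives each direction $d$ a state from which $\A$ accepts the
trees of type $\ty(t,p,d)$. Its \emph{priority at $d$} is the greatest priority on
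the path to $d$. Its \emph{head} is the pair of states at the nodes $0$ and $1$. We
shall use the following observation.
\begin{quote}
$(\ast)$\ \ If two moves at $(t,p,q)$ have the same head, then side $0$ of the first
and side $1$ of the second together form a move.
\end{quote}

Consider a finite parity game $G$ between Builder and Opponent. At position
$(t,p,q)$, Builder plays a move and \emph{keeps} some of the directions for which
$\delta(t,p,d)$ is defined. Outside the window he must keep them all. Inside the
window, where $\delta$ is total, he must keep at least one of $0i,1i$ for each $i$.
Opponent picks a kept direction $d$. The priority of the move at $d$ is recorded,
and play proceeds with the next phase, the mode $\delta(t,p,d)$ and the state at
$d$. Builder wins if he can always move and the recorded priorities satisfy the
parity condition.

\medskip\noindent\textbf{Claim.} \emph{Builder wins $G$ from $(0,p_0,q_0)$.}
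\medskip

We first derive the lemma from the Claim. Take a positional winning strategy. The
new modes are the pairs $(p,q)$, and the new transition function follows the
strategy, being defined on the kept directions. At positions that the strategy
does not reach, define it arbitrarily wherever $\delta$ is defined. This is a
$(j+1)$-pattern, and its active junctions were active before.

On their cells use the moves of the strategy. At each inactive child of an active
junction, continue with an accepting run from the state reached. Choose this run so
that the resulting $r$-type depends only on that state and on the $r'$-type
$\ty(t,p,d)$ of the subtree. Every branch either ends up in one of these accepting
runs or corresponds to a play won by Builder. So the whole run is accepting, and
weak uniformity holds by construction.

It remains to prove the Claim, which we do in three steps.

\medskip\noindent\textbf{$\triangleright$ Step 1: an auxiliary game.}
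Let $G_0$ be the finite parity game whose positions are pairs of a configuration
and a state. It is played like $G$, except that Opponent may pick any direction,
and Builder wins at once if the child is inactive. Builder wins $G_0$ from the
configuration of the root and $q_0$, by following an accepting run on the given
tree. Fix a positional winning strategy $\sigma$.

A \emph{reset} is a position of $G_0$ at the start of an epoch of level $M$ that is
reachable under $\sigma$. It is determined by its mode and state. A \emph{segment}
is a finite play according to $\sigma$ that starts at a reset and lasts at most one
epoch. It is \emph{complete} if it lasts a whole epoch and errs, in which case it
ends at a reset. The \emph{summary} of a finite play, in either game, consists of
its first mode and state, its last mode and state, and its greatest recorded
priority, if any. Nonempty plays have at most $c^2K^3$ summaries.

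Builder plays $G$ in \emph{rounds}. During a round he maintains a segment $\alpha$
with the same final phase and the same summary as the play of that round so far. He
may exchange $\alpha$ for another such segment. His \emph{default} is to make the
move that $\sigma$ prescribes after $\alpha$, to keep all available directions, and
to extend $\alpha$ by Opponent's answer. The round ends when $\alpha$ is complete,
and the next begins at the reset where $\alpha$ ends.

Suppose that every round ends. The complete segments then concatenate to a play of
$G_0$ according to $\sigma$, and each has the same greatest priority as its round.
So Builder wins $G$. Once $\alpha$ has erred, default play ends the round. Hence it
suffices for Builder to obtain, in each round, a segment that has erred.

\medskip\noindent\textbf{$\triangleright$ Step 2: reaching an ambiguous summary.}
Say that a segment \emph{expects} $u\in I^\ell$ if it has not erred, it ends at
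phase $j\ell$ of a block in the second half of its epoch, and $u$ consists of the
next $\ell$ letters of $w$. For a summary $\xi$, let $U_\xi$ be the set of words
expected by segments with summary $\xi$. The sets $U_\xi$ of size at most
$K^{4\ell}$ together contain at most
\[
c^2K^3\cdot K^{4\ell}<(2K^4)^\ell\le m^\ell
\]
words. So some $u^*\in I^\ell$ belongs to none of them. By the choice of $w$, the
word $u^*$ fills the window of one of its blocks.

Builder plays by default until $\alpha$ errs or expects $u^*$. One of these happens
before the epoch ends. In the first case he is done. In the second, the summary
$\xi$ of $\alpha$ satisfies $|U_\xi|>K^{4\ell}$. He puts $U=U_\xi$ and, for each
$u\in U$, chooses a segment $\alpha_u$ with summary $\xi$ that expects $u$.

\medskip\noindent\textbf{$\triangleright$ Step 3: forcing an error.}
After $a$ steps in the window, Builder will have $|U|>K^{4(\ell-a)}$, and the words
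in $U$ will share their first $a$ letters. Each $\alpha_u$ will have been extended
by these $a$ steps without erring, and will have the same final phase and summary
as the round. Write $u_a$ for the next letter of $u$, and $\mu_u$ for the move that
$\sigma$ prescribes after $\alpha_u$. All the $\mu_u$ are moves at the current
position of $G$. There are two cases.
\begin{itemize}
\item Some $\mu_u$ and $\mu_{u'}$ have the same head, while $u_a\ne u'_a$. By
$(\ast)$, Builder may play side $0$ of $\mu_u$ together with side $1$ of $\mu_{u'}$.
He keeps $0i$ for $i\ne u_a$, and keeps $1u_a$. If Opponent picks some $0i$ then the
extension of $\alpha_u$ errs. If she picks $1u_a$ then the extension of
$\alpha_{u'}$ errs. That extension has the same summary as the round, so Builder is
done.
\item Otherwise the head of $\mu_u$ determines $u_a$. There are at most $K^2$ heads,
$K$ states and $K$ priorities. So we may shrink $U$, by a factor of at most $K^4$,
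so that all the $\mu_u$ agree on the head, hence on $i=u_a$, and also on the state
and the priority at $0i$. Builder plays one such $\mu_u$ and keeps just the
directions of side $0$. If Opponent picks an index other than $i$, then the
extension of this $\alpha_u$ errs and he is done. If she picks $i$, he extends all
the remaining segments by $0i$, and the invariant holds for $a+1$.
\end{itemize}
The invariant cannot hold for $a=\ell$, since $U$ would contain two distinct words
of length $\ell$ with the same $\ell$ letters. So Builder obtains a segment that has
erred within the window. This proves the Claim.
\end{proof}

\subsection{Putting the pieces together}\label{ssec:params}

\begin{proof}[Proof of Prop.~\ref{prop:resist}]
The tree labelled by $X$ alone is weakly $(0,1,0,r)$-uniform for every $r$. Indeed,
its active cells avoid $X$, and the subtree at each inactive child of an active
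junction meets $X$ in its root only.

Choose ranks backwards. Put $r_J=1$, and let $r_j$ be the rank that
Lem.~\ref{lem:def} or Lem.~\ref{lem:run} requires in order to answer request $j+1$
with resulting rank $r_{j+1}$. Starting at rank $r_0$, we apply
Lem.~\ref{lem:stable}, answer the first request, apply Lem.~\ref{lem:stable} again,
and so on, finishing with Lem.~\ref{lem:stable}. The successive values of $c$, $b$
and $n$ depend only on the programme, on $K$ and on these ranks. In particular they
do not depend on $\ell,E,M$. Let $c_*,b_*,n_*$ be their largest values. Choose $\ell$
with $2^\ell>c_*^2K^3$, then a multiple $E\ge m^N$ of $n_*!$, and then $M>b_*$. All
the hypotheses are met, and we obtain an outcome that is $(J,c_*,b_*,1)$-uniform.

Suppose that a member $Y$ of this outcome is a certificate for $X$. We follow a path
in $Y$ from the root. An active $x\in Y$ is not in $X$, so there is a least index $i$
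with $x0i,x1i\in Y$. Proceed to $xsi$, for the least side $s$ on which $\delta$ is
defined. The $1$-type of a subtree tells whether its root is in $Y$. So, by
uniformity, $si$ depends only on the phase and mode of $x$.

The indices taken during a block are thus determined by the mode at its start. At
most $c_*<m^N$ words can arise in this way, whereas $w$ has all $m^N$ words among its
blocks. Hence the path errs in every epoch. It stays at level $M$, and so stays
active, forever. This contradicts the finiteness of $Y$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:nonfinite}]
Given $k$, take $K$ from Lem.~\ref{lem:reduce} and apply that lemma to
$\psi=\Cert_m$, which resists $K$ by Prop.~\ref{prop:resist}.
\end{proof}

Das and Riba \cite{DR20} prove that adding their scheme of positional determinacy to
the tree axioms, induction and comprehension gives a complete system. Consequently:

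\begin{corollary}
Their determinacy scheme is not derivable in $\PT$. Over $\PT$ it is equivalent to
$\Unf$, and neither scheme follows from any finite set of true sentences.
\end{corollary}

\section{Conclusions}

We have shown that Siefkes' axiomatisation of MSO does not extend from infinite
words to the infinite tree (Thm.~\ref{thm:incomplete}), and have identified what is
missing. It suffices to let a witness be built piece by piece underneath its
quantifier (Thm.~\ref{thm:complete}), and no finite number of axioms can take the
place of this principle (Thm.~\ref{thm:nonfinite}).

Principles of a similar shape are known in other settings. B\"uchi and Siefkes
\cite{BS} splice witnesses on disjoint intervals in their study of countable
ordinals, and Reynolds' limit closure axiom for $\mathrm{CTL}^*$ \cite{Reynolds}
joins finite paths into an infinite one. Our unprovable sentences involve only
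independent choices in disjoint subtrees, whereas in $\Unf$ each piece determines
where the next ones begin. We do not know whether a scheme of independent choice
over arbitrary antichains already gives completeness. Another question is whether
$\UT$ has a cut-free cyclic presentation in the style of \cite{DG}.

\end{document}
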